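\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exponential Riesz sequences of optimal density]{Exponential Riesz sequences of optimal density for fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many frequencies an exponential Riesz sequence can have at each scale. For every non-atomic probability measure $\mu$ on $\br^d$ there is a Riesz sequence, with bounds arbitrarily close to $1$, whose largest count in a ball of radius $h$ is comparable to $1/\sup_x\mu(B(x,1/h))$ for all $h\ge1$. No Bessel sequence has a count of larger order. In particular, the maximal Beurling dimension is the upper $L^\infty$-dimension of $\mu$. For self-affine measures with a common linear part, and with arbitrary weights and overlaps, the optimal count is attained at all scales around one fixed center. This applies to the middle-third Cantor measure. Finally, a Cantor measure with consecutive digits has a Riesz sequence with the optimal count around every one of its frequencies if and only if it is spectral.
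\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\br^d$. Write $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$ and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. The measure is {\it spectral} when some $E(\Lambda)$ is an orthonormal basis of $L^2(\mu)$. Giving up completeness and relaxing orthogonality leads to {\it Riesz sequences}, and keeping only the upper inequality leads to {\it Bessel sequences} (Definition \ref{def:bessel}). This paper is about how large $\Lambda$ can be in these two cases.

\medskip

Jorgensen and Pedersen \cite{JP98} discovered that the Cantor measure of ratio $1/4$ is spectral while the middle-third Cantor measure is not. Strichartz \cite{Str00} then asked whether the latter has a Fourier frame. The question was recently answered in the negative by de Dios Pont, Liehr and Taylor \cite{DLT26}; further non-existence results are in \cite{FSW26,FW26,Wan26}.

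\medskip

Large Riesz sequences do exist. For a self-similar measure of dimension $s$ generated by an integer matrix and integer digits without overlap, the Beurling dimension of a Bessel sequence is at most $s$ \cite{DHSW11}. Dutkay, Han and Weber \cite{DHW11} found Riesz sequences of positive Beurling dimension, and Dutkay, Emami and Lai \cite{DEL21} reached the value $s$. To our knowledge this is the best previous existence result for this class. It relies on a tower of finite Riesz sequences that loses a factor at every level, so it guarantees only $h^{s-o(1)}$ frequencies in a ball of radius $h$ and leaves open whether the $s$-Beurling density can be positive. For general measures, Shi \cite{Shi20} bounded the Beurling dimension of a frame by the upper entropy dimension. For Lebesgue measure on a set, Riesz sequences of positive density go back to Bourgain and Tzafriri \cite{BT87}; see \cite{BL19,Bow24,BV26} for sharper results.

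\medskip

\noindent{\bf Main results and organization of the paper.} We remove the loss in the theorem of \cite{DEL21}, together with its arithmetic and separation hypotheses. Instead of building a tower, we construct a Bessel {\it measure} that has the right mass at all scales, and we discretize it once. Section 2 prepares this step, using the theorem of Marcus, Spielman and Srivastava \cite{MSS15}.

\smallskip

Section 3 treats an arbitrary non-atomic $\mu$. We find a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$ for which
$$
\sup_{\xi}\#(\Lambda\cap B(\xi,h))\asymp\frac1{\sup_x\mu(B(x,1/h))}\qquad(h\ge1),
$$
the largest order possible for a Bessel sequence (Theorem \ref{thm:general}). This identifies the maximal Beurling dimension for every measure and decides when the $\alpha$-Beurling density can be positive (Corollary \ref{cor:dim}). If the balls must be centered at the origin, our estimate loses a summable factor. For arc length on the circle this loss is unavoidable.

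\smallskip

In Section 4 we prove that there is no such loss for self-affine measures with a common linear part, whatever the real expanding matrix, the digits and the weights (Theorem \ref{thm:affine}). For the middle-third Cantor measure we obtain $\Lambda\subset\bz$, with Riesz bounds $1-\epsilon$, $1+\epsilon$, such that
\begin{equation}\label{eq:cantor}
c\,h^{\log2/\log3}\le\#(\Lambda\cap[-h,h])\le C\,h^{\log2/\log3}\qquad\text{for all }h\ge1.
\end{equation}
Thus a measure with no Fourier frame carries an almost orthonormal system that grows at the same rate as the standard spectrum of a spectral Cantor measure of the same dimension.

\smallskip

The standard spectrum has this growth around each of its points. In Section 5 we show that this last property cannot be imitated. For Cantor measures with consecutive digits and any real ratio, a Bessel sequence with that property exists only if the measure is spectral (Theorem \ref{thm:rigid}).

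\section{Bessel measures and Riesz sequences}

Throughout, $Q=[-\frac12,\frac12]^d$, $|\nu|$ is the total mass of a measure $\nu$, and $\widehat{f\mu}(\xi)=\int f\,\overline{e_\xi}\,d\mu$. The constants $c,C>0$ may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$.

\begin{definition}\label{def:bessel}
The system $E(\Lambda)$ is a {\it Riesz sequence with bounds $D'\le D$} if $D'>0$ and
$$
D'\sum|a_\lambda|^2\le\Big\|\sum a_\lambda e_\lambda\Big\|^2_{L^2(\mu)}\le D\sum|a_\lambda|^2
$$
for all finitely supported $(a_\lambda)$. Following \cite{DHW14}, a positive measure $\nu$ is a {\it Bessel measure with bound $D$} if
$$
\int|\widehat{f\mu}|^2\,d\nu\le D\|f\|^2_{L^2(\mu)}\qquad(f\in L^2(\mu)).
$$
The least such $D$ is denoted by $\beta(\nu)$. We call $E(\Lambda)$ a {\it Bessel sequence} with bound $D$ if $\beta(\sum_{\lambda\in\Lambda}\delta_\lambda)\le D$. This is equivalent to the upper Riesz inequality.
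\end{definition}

\subsection{Estimates at one scale}
For an invertible matrix $A$ and for $h>0$, put
$$
M_\mu(A)=\frac1{\sup_x\mu(x+A^{-1}Q)},\qquad M_\mu(h)=M_\mu(hI).
$$
The function $M_\mu(h)$ is nondecreasing, and $M_\mu(2h)\le2^dM_\mu(h)$. For a random vector $Y$ in $\br^d$, let $\kappa(Y)=\sup_x\mathbb P(Y\in x+Q)$. If $X$ has law $\mu$, then $\kappa(AX)=1/M_\mu(A)$. Covering a bounded set by unit cubes shows that
\begin{equation}\label{eq:kappa}
\kappa(Y')\le C\kappa(Y)\ \text{ if }|Y-Y'|\le a,\qquad
\kappa(AY)\le C\kappa(Y)\ \text{ if }\|A^{-1}\|\le a,
\end{equation}
where $C$ depends only on $a$ and $d$.

The following estimates are standard. The first is the argument of \cite{DHSW11}, and the second is the Gaussian argument of \cite{Str90}.

\begin{lemma}\label{lem:scale}
There is a constant $C_d$ with the following properties.
\begin{enumerate}
\item[(i)] If $E(\Lambda)$ is a Bessel sequence with bound $D$, then for all $\xi$ and $A$,
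$$\#(\Lambda\cap(\xi+A^{\mathtt T}Q))\le C_dDM_\mu(A).$$
\item[(ii)] For every random vector $Y$ and every $f\in L^2(\mathbb P)$,
$$\int_Q\big|\E[f\,e^{-2\pi i\ip uY}]\big|^2\,du\le C_d\,\kappa(Y)\|f\|^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subdividing a translate of $A^{-1}Q$ of nearly maximal measure, we find $F=y+(2d)^{-1}A^{-1}Q$ with $\mu(F)\ge(2d)^{-d}/(2M_\mu(A))$. If $\lambda\in\xi+A^{\mathtt T}Q$ and $z\in F$, then $|\ip{\lambda-\xi}{z-y}|\le1/8$. Hence $|\ip{e_\xi{\bf 1}_F}{e_\lambda}|^2\ge\mu(F)^2/2$. The Bessel inequality for $e_\xi{\bf 1}_F$ shows that there are at most $2D/\mu(F)$ such $\lambda$.

(ii) Let $(f',Y')$ be an independent copy of $(f,Y)$. Since ${\bf 1}_Q(u)\le Ce^{-\pi|u|^2}$ and $2|ff'|\le|f|^2+|f'|^2$, the integral is at most
$$
C\,\E\big[f\overline{f'}e^{-\pi|Y-Y'|^2}\big]\le C\|f\|^2\sup_y\E\,e^{-\pi|Y-y|^2}.
$$
Covering $\br^d$ by the cubes $y+k+Q$, $k\in\bz^d$, bounds the supremum by $C\kappa(Y)$.
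\end{proof}

\subsection{Discretization of Bessel measures}

\begin{theorem}[{\cite[Theorem 1.4]{MSS15}}]\label{thm:MSS}
Let $v_1,\dots,v_k$ be independent random vectors in $\bc^n$, each taking finitely many values. If $\sum\E v_iv_i^*=I$ and $\E\|v_i\|^2\le\delta$ for all $i$, then $\|\sum v_iv_i^*\|\le(1+\sqrt\delta)^2$ with positive probability.
\end{theorem}

Rescaling and adding short deterministic vectors gives the form that we use. If $\sum\E v_iv_i^*\le\alpha I$ and $\E\|v_i\|^2\le\delta$, then for some outcome
\begin{equation}\label{eq:MSS}
\big\|(\ip{v_j}{v_i})_{i,j}\big\|=\Big\|\sum v_iv_i^*\Big\|\le(\sqrt\alpha+\sqrt\delta)^2.
\end{equation}

The next proposition is a selector statement of the kind developed in \cite{BL19,Bow24}, and the use of a complementary Gram matrix is taken from there. See \cite{FS19} for the discretization of continuous frames. We denote by $\varphi(\xi)$ the point of $\bz^d$ obtained by rounding each coordinate of $\xi$ to the nearest integer, with ties broken toward zero.

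\begin{proposition}\label{prop:select}
Let $\nu_0,\nu_1,\dots$ be finite measures concentrated on compact sets $K_0,K_1,\dots$, with $\beta(\sum\nu_n)\le D$. Let $0<\epsilon<1$. Then there is a nonempty set $\Lambda$ such that $E(\Lambda)$ is a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$ and
$$
\#(\Lambda\cap K_n)\ge\big\lfloor c\,\epsilon^3|\nu_n|/D\big\rfloor\qquad\text{for all }n,
$$
where $c=1/3000$. If $\mu$ has compact support, the same holds with $\Lambda\subset\bz^d$, with $\varphi(K_n)$ in place of $K_n$, and with $c$ depending on $\mu$.
\end{proposition}

\begin{proof}
Form a list $\omega_1,\omega_2,\dots$ of probability measures in which $\nu_n/|\nu_n|$ occurs $\lfloor c\epsilon^3|\nu_n|/D\rfloor$ times. If the list is empty, take $\Lambda=\{0\}$. We have $\beta(\sum\omega_i)\le\epsilon^3/3000$. It is enough to choose $\lambda_i$ in the support of $\omega_i$ so that every finite section of the Gram matrix $(\widehat\mu(\lambda_i-\lambda_j))$ lies between $(1-\epsilon)I$ and $(1+\epsilon)I$. Such points are automatically distinct.

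The supports are compact and $\widehat\mu$ is continuous, so by a diagonal argument we may assume that the list is finite. The map $\xi\mapsto e_\xi\in L^2(\mu)$ is continuous. We may therefore replace each $\omega_i$ by a probability measure on a finite subset of its support, keeping $\beta(\sum\omega_i)\le\epsilon^3/1500$.

Let $r=\lceil8/\epsilon\rceil\le9/\epsilon$, and draw independent points $\lambda_{i,1},\dots,\lambda_{i,r}$ from each $\omega_i$. Apply \eqref{eq:MSS} to the vectors $e_{\lambda_{i,j}}$ with $\alpha=\epsilon^2/144\ge r\epsilon^3/1500$ and $\delta=1$. For some outcome, their Gram matrix $G$ satisfies
$$
\|G\|\le(1+\epsilon/12)^2\le1+\epsilon/4.
$$
The matrix $H=(1+\epsilon/4)I-G$ is positive semidefinite, has norm at most $2$, and has diagonal entries $\epsilon/4$. It is the Gram matrix of some vectors $w_{i,j}$. Now choose indices $j(i)\in\{1,\dots,r\}$ independently and uniformly. Apply \eqref{eq:MSS} to the vectors $w_{i,j(i)}$ with $\alpha=\epsilon/4\ge2/r$ and $\delta=\epsilon/4$. For some choice, the corresponding principal submatrix of $H$ has norm at most $\epsilon$. The same submatrix of $G$ then lies between $(1-\epsilon)I$ and $(1+\epsilon/4)I$, so we can take $\lambda_i=\lambda_{i,j(i)}$.

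Suppose now that $\mu$ is supported in $[-a,a]^d$. We use the familiar stability of the Bessel property under bounded perturbations \cite{DHSW11,DHW14}. For $u\in Q$, summing over multi-indices $\gamma$,
$$
|\widehat{f\mu}(\xi+u)|\le\sum_\gamma\frac{\pi^{|\gamma|}}{\gamma!}\,\big|\widehat{x^\gamma f\mu}(\xi)\big|.
$$
By Minkowski's inequality, the image of $\sum\nu_n$ under $\varphi$ has Bessel bound $e^{2\pi da}D$. Apply the first part to the images of the $\nu_n$.
\end{proof}

\section{Riesz sequences for general measures}

If $\mu$ has an atom, then $M_\mu(h)$ is bounded, and every Bessel sequence is finite by Lemma \ref{lem:scale}(i). We therefore consider non-atomic measures.

\begin{theorem}\label{thm:general}
Let $\mu$ be a non-atomic Borel probability measure on $\br^d$ and let $0<\epsilon<1$. Let $a_n\ge0$ satisfy $\sum_{n\ge0}a_n\le1$. There is a Riesz sequence $E(\Lambda)$ with bounds $1-\epsilon$, $1+\epsilon$ such that
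\begin{enumerate}
\item[(i)] $c\,\epsilon^3M_\mu(h)\le\sup_\xi\#(\Lambda\cap(\xi+hQ))\le CM_\mu(h)$ for all $h\ge1$;
\item[(ii)] $\#(\Lambda\cap2^nQ)\ge\lfloor c\,\epsilon^3a_nM_\mu(2^n)\rfloor$ for all $n\ge0$.
\end{enumerate}
The constants depend only on $d$. If $\mu$ has compact support, we can take $\Lambda\subset\bz^d$, with $c$ depending on $\mu$.
\end{theorem}

\begin{proof}
For finite measures $\nu,\nu'$ we claim that
\begin{equation}\label{eq:glue}
\beta(\nu+\nu')\le\max\{\beta(\nu),\beta(\nu')\}+\Big(\iint|\widehat\mu(\xi-\xi')|^2\,d\nu(\xi)\,d\nu'(\xi')\Big)^{1/2}.
\end{equation}
Indeed, let $T:L^2(\mu)\to L^2(\nu)\oplus L^2(\nu')$ send $f$ to $(\widehat{f\mu},\widehat{f\mu})$. Then $\beta(\nu+\nu')=\|TT^*\|$. The diagonal blocks of $TT^*$ have norms $\beta(\nu)$ and $\beta(\nu')$. The off-diagonal block has kernel $\widehat\mu(\xi-\xi')$, and we bound its norm by its Hilbert--Schmidt norm.

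Translating $\nu'$ by $x$ does not change $\beta(\nu')$. Since $\mu$ has no atoms, Wiener's theorem says that, for each $v$, the average of $|\widehat\mu(v-x)|^2$ over $|x|\le t$ tends to $0$ as $t\to\infty$. By dominated convergence, a suitable translation of $\nu'$ makes the last term in \eqref{eq:glue} as small as we wish.

Let $\omega_n$ be the uniform measure on $2^nQ$ with total mass $M_\mu(2^n)$. Lemma \ref{lem:scale}(ii), applied to $Y=2^nX$ with $X$ of law $\mu$, gives $\beta(\omega_n)\le C_d$. By induction we choose translates $\omega_n'$ of $\omega_n$, carried by cubes $x_n+2^nQ$, such that
$$
\beta(\omega_0'+\dots+\omega_n')\le C_d+1-2^{-n}.
$$
Therefore $\sum\omega_n'+\sum a_n\omega_n$ has Bessel bound $2C_d+1$. Apply Proposition \ref{prop:select} to the family consisting of all $\omega_n'$ and all $a_n\omega_n$. This gives (ii), and also
$$
\#(\Lambda\cap(x_n+2^nQ))\ge\lfloor c\,\epsilon^3M_\mu(2^n)\rfloor .
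$$
For $2^n\le h<2^{n+1}$ we have $M_\mu(h)\le2^dM_\mu(2^n)$. As $\Lambda$ is nonempty and $\max\{1,\lfloor t\rfloor\}\ge t/2$, the lower bound in (i) follows. The upper bound is Lemma \ref{lem:scale}(i).

In the compactly supported case, use the second part of Proposition \ref{prop:select}. Here $\varphi(2^nQ)\subset2^nQ$, and $\varphi(x_n+2^nQ)$ is covered by $2^d$ translates of $2^nQ$.
\end{proof}

\begin{definition}
The {\it $\alpha$-Beurling density} and the {\it Beurling dimension} of a nonempty set $\Lambda$ are
$$
D_\alpha^+(\Lambda)=\limsup_{h\to\infty}\sup_\xi\frac{\#(\Lambda\cap B(\xi,h))}{h^\alpha},\qquad
\dim_B\Lambda=\sup\{\alpha:D^+_\alpha(\Lambda)>0\}.
$$
\end{definition}

\begin{corollary}\label{cor:dim}
Let $\mu$ be any Borel probability measure on $\br^d$ and let $\alpha\ge0$. There is a Riesz sequence $E(\Lambda)$ with $D_\alpha^+(\Lambda)>0$ if and only if
$$
\liminf_{r\to0}\ r^{-\alpha}\sup_x\mu(B(x,r))<\infty.
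$$
The maximal Beurling dimension of an exponential Riesz sequence is attained, and it equals the upper $L^\infty$-dimension
$$
\limsup_{r\to0}\frac{\log\sup_x\mu(B(x,r))}{\log r}.
$$
Both statements also hold for Bessel sequences.
\end{corollary}

\begin{proof}
We have $M_\mu(h)\asymp1/\sup_x\mu(B(x,1/h))$. Combine Lemma \ref{lem:scale}(i) with Theorem \ref{thm:general}(i), or with $\Lambda=\{0\}$ if $\mu$ has an atom.
\end{proof}

In particular, if $\mu(B(x,r))\asymp r^s$ for $x$ in the support and $r\le1$, then there is a Riesz sequence with $0<D_s^+(\Lambda)<\infty$. By \cite{Hut81}, this covers the natural measure of every self-similar set with the open set condition, with arbitrary ratios and rotations.

\begin{example}\label{ex:circle}
The summability of $(a_n)$ in Theorem \ref{thm:general} cannot be dropped. This follows from an observation of Iosevich, Lai, Liu and Wyman \cite{ILLW22}. Let $\mu$ be normalized arc length on the unit circle, so that $M_\mu(h)\asymp h$ for $h\ge1$. Since $\widehat\mu(\xi)=J_0(2\pi|\xi|)$, the asymptotics of $J_0$ give $\int_{|t|\le1}|\widehat\mu(\lambda-t)|^2dt\ge c/|\lambda|$ for large $|\lambda|$. Integrating the Bessel inequality for $e_t$ over $|t|\le1$ gives $\sum_{\lambda\in\Lambda}(1+|\lambda|)^{-1}<\infty$. Thus every Bessel sequence satisfies
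$$
\sum_{n\ge0}\frac{\#(\Lambda\cap2^nQ)}{M_\mu(2^n)}<\infty.
$$
\end{example}

\section{Optimal growth for self-affine measures}

\begin{definition}
Let $R$ be a real $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. Let $B\subset\br^d$ be finite with $\#B\ge2$, and let $(p_b)_{b\in B}$ be positive weights with sum $1$. The associated {\it self-affine measure} $\mu$ is the law of
$$
X=\sum_{j=1}^\infty R^{-j}b_j,
$$
where the $b_j$ are independent and take the value $b$ with probability $p_b$.
\end{definition}

No separation condition is assumed. We write
$$
S=R^{\mathtt T},\qquad p=\max_bp_b,\qquad M_n=M_\mu(R^n),\qquad X_k=\sum_{j=1}^kR^{-j}b_j,
$$
and we fix $0<r<1$ with $\|R^{-j}\|\le Cr^j$ for $j\ge0$. For every Borel set $F$ we have $\mu(R^{-1}(F+b))\ge p_b\,\mu(F)$. Consequently
\begin{equation}\label{eq:growth}
M_n\le p^{-(n-k)}M_k\qquad(0\le k\le n).
\end{equation}

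\begin{theorem}\label{thm:affine}
Let $\mu$ be a self-affine measure as above and let $0<\epsilon<1$. There is a set $\Lambda\subset\bz^d$ such that $E(\Lambda)$ is a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$ and
$$
cM_n\le\#(\Lambda\cap S^nQ)\le CM_n\qquad\text{for all }n\ge0.
$$
The constants depend only on $\mu$, $R$ and $\epsilon$.
\end{theorem}

The obstruction in Example \ref{ex:circle} is that $|\widehat\mu|^2$ is typically as large as $1/M_\mu$. For a self-affine measure it is typically smaller by an exponential factor, and we shall use only frequencies where this happens. The proof of this fact combines Weyl's metric equidistribution argument \cite{Wey16} with the strict concavity of the logarithm, as is customary for Riesz products.

\subsection{Decay along typical orbits}

\begin{lemma}\label{lem:decay}
There are $\theta\in[r^2,1)$ and $K>0$ such that the compact set
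$$
G=\{u\in Q:\ |\widehat\mu(S^ju)|^2\le K(\theta p)^j\ \text{ for all }j\ge0\}
$$
has positive Lebesgue measure.
\end{lemma}

\begin{proof}
We first show that, for each $v\ne0$,
\begin{equation}\label{eq:weyl}
W_j(u):=\frac1j\sum_{k=0}^{j-1}e_v(S^ku)\longrightarrow0\qquad\text{for almost every }u.
\end{equation}
We have $|R^{k+l}v-R^kv|\ge c|R^lv-v|$ for $k,l\ge0$, and $|R^lv|$ grows exponentially. Hence
$$
\int|W_j(u)|^2e^{-\pi|u|^2}du=\frac1{j^2}\sum_{k,k'<j}e^{-\pi|R^kv-R^{k'}v|^2}=O(1/j).
$$
So $\sum_j|W_{j^2}|^2<\infty$ almost everywhere, which proves \eqref{eq:weyl} along the squares. The full limit follows because $|e_v|=1$.

Let $m(\xi)=\sum_bp_be^{-2\pi i\ip b\xi}$. The trigonometric polynomial $|m|^2$ has constant term $a=\sum p_b^2\le p$. It is not constant, since $\#B\ge2$. Thus the constant term $V$ of $(|m|^2-a)^2$, which is the sum of the squares of the other coefficients of $|m|^2$, is positive. Since $(\log t)''\le-1$ on $(0,1]$, Taylor's formula gives
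$$
\log|m|^2\le\log a+\frac{|m|^2-a}{a}-\frac{(|m|^2-a)^2}2 .
$$
The right side is a trigonometric polynomial with constant term $\log a-V/2$. Moreover $\widehat\mu(\xi)=\prod_{k\ge1}m(S^{-k}\xi)$, so $|\widehat\mu(S^ju)|\le\prod_{k=0}^{j-1}|m(S^ku)|$. By \eqref{eq:weyl},
$$
\limsup_{j\to\infty}\frac1j\log|\widehat\mu(S^ju)|^2\le\log p-\frac V2\qquad\text{for almost every }u.
$$
Take $\max\{r^2,e^{-V/2}\}<\theta<1$, and then take $K$ large.
\end{proof}

\subsection{A Bessel measure with optimal mass at every scale}
Let $\nu_n$ be $M_n$ times the image of Lebesgue measure on $G$ under $S^n$. It is concentrated on $S^nQ$, and $|\nu_n|=cM_n$ with $c>0$ independent of $n$.

\begin{proposition}\label{prop:bessel}
The measure $\sum_{n\ge0}\nu_n$ is a Bessel measure for $\mu$.
\end{proposition}

\begin{proof}
We regard $L^2(\mu)$ as a subspace of $L^2(\mathbb P)$ through $f\mapsto f(X)$, where $\mathbb P$ is the law of the digit sequence. On $L^2(\mathbb P)$ define the continuous seminorms
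$$
I_n(f)=\Big(M_n\int_G\big|\E[f\,e^{-2\pi i\ip u{R^nX}}]\big|^2du\Big)^{1/2}.
$$
For $f\in L^2(\mu)$ we have $I_n(f)^2=\int|\widehat{f\mu}|^2d\nu_n$. Decompose $f=\sum_{k\ge0}f_k$ orthogonally, where $f_0=\E f$ and
$$
f_k=\E[f\mid b_1,\dots,b_k]-\E[f\mid b_1,\dots,b_{k-1}].
$$
We claim that
\begin{equation}\label{eq:ortho}
I_n(f_k)\le C\theta^{|n-k|/2}\|f_k\|\qquad(n,k\ge0).
\end{equation}

Suppose first that $k\le n$. The vector $R^k(X-X_k)$ has law $\mu$ and is independent of $b_1,\dots,b_k$. Therefore
$$
\E[f_ke^{-2\pi i\ip u{R^nX}}]=\widehat\mu(S^{n-k}u)\,\E[f_ke^{-2\pi i\ip u{R^nX_k}}].
$$
By \eqref{eq:kappa},
$$
\kappa(R^nX_k)\le C\kappa(R^kX_k)\le C\kappa(R^kX)=C/M_k.
$$
The definition of $G$, Lemma \ref{lem:scale}(ii) and \eqref{eq:growth} now give
$$
I_n(f_k)^2\le C(\theta p)^{n-k}\frac{M_n}{M_k}\|f_k\|^2\le C\theta^{n-k}\|f_k\|^2.
$$

Suppose next that $k>n$. Let $Y=R^n(X-X_{k-1})$, with coordinates $Y_1,\dots,Y_d$. Then $|Y|\le Cr^{k-n}$. Since $R^nX-Y$ depends only on $b_1,\dots,b_{k-1}$, we have $\E[f_ke^{-2\pi i\ip u{R^nX-Y}}]=0$. By the fundamental theorem of calculus,
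$$
\E[f_ke^{-2\pi i\ip u{R^nX}}]=-2\pi i\sum_{l=1}^du_l\int_0^1\E\big[f_kY_l\,e^{-2\pi i\ip u{R^nX-tY}}\big]\,dt.
$$
By \eqref{eq:kappa}, $\kappa(R^nX-tY)\le C/M_n$ for $0\le t\le1$. Minkowski's inequality and Lemma \ref{lem:scale}(ii) give $I_n(f_k)\le Cr^{k-n}\|f_k\|$. As $r^2\le\theta$, this proves \eqref{eq:ortho}.

Finally, by Young's inequality for sequences,
$$
\sum_nI_n(f)^2\le C\sum_n\Big(\sum_k\theta^{|n-k|/2}\|f_k\|\Big)^2\le C\sum_k\|f_k\|^2=C\|f\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Propositions \ref{prop:bessel} and \ref{prop:select} give a nonempty set $\Lambda'\subset\bz^d$ with the required Riesz bounds and with $\#(\Lambda'\cap(S^nQ+Q))\ge\lfloor cM_n\rfloor$ for all $n$. Fix $\lambda_0\in\Lambda'$ and let $\Lambda=\Lambda'-\lambda_0$. This does not change the Riesz bounds. The sets $Q+S^{-n}(Q-\lambda_0)$ are uniformly bounded, so there is $n_0$ with
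$$
S^nQ+Q-\lambda_0\subset S^{n+n_0}Q\qquad(n\ge0).
$$
Since $0\in\Lambda$, for $n\ge n_0$ we obtain from \eqref{eq:growth}
$$
\#(\Lambda\cap S^nQ)\ge\max\{1,\lfloor cM_{n-n_0}\rfloor\}\ge\tfrac12cp^{n_0}M_n.
$$
For $n<n_0$ the point $0$ suffices, after decreasing $c$. The upper bound is Lemma \ref{lem:scale}(i).
\end{proof}

\begin{corollary}\label{cor:similar}
Suppose that $R=\rho O$, with $\rho>1$ and $O$ orthogonal. Then the set $\Lambda$ of Theorem \ref{thm:affine} satisfies $\#(\Lambda\cap B(0,h))\asymp M_\mu(h)$ for $h\ge1$. Suppose in addition that the weights are equal, and that either the open set condition holds, or $R$ is an integer matrix and $B\subset\bz^d$ consists of distinct residues modulo $R(\bz^d)$. Then
$$
\#(\Lambda\cap B(0,h))\asymp h^{\log_\rho(\#B)}\qquad(h\ge1).
$$
\end{corollary}

\begin{proof}
The set $S^nQ$ is a rotated cube of side $\rho^n$, and $M_n\asymp M_\mu(\rho^n)$. This proves the first statement. Under the open set condition, $M_\mu(h)\asymp h^{\log_\rho(\#B)}$ by \cite{Hut81}. In the integer case, $R^nX_n$ is uniformly distributed on $(\#B)^n$ points of $\bz^d$, so $M_n\asymp(\#B)^n$ by \eqref{eq:kappa}.
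\end{proof}

\begin{remark}
The integer case is the setting of \cite[Section 5]{DEL21}, and $R=3$, $B=\{0,2\}$ gives \eqref{eq:cantor}. Our proof uses the product formula for $\widehat\mu$. For iterated function systems with different linear parts, Theorem \ref{thm:general} applies, but we do not know whether the loss in its part (ii) can always be removed.
\end{remark}

\section{Regular Riesz sequences and spectrality}

In this section $N\ge2$ is an integer, $q>N$ is real, and $s=\log N/\log q$. We let $\mu$ be the measure on $\br$ with $R=q$, $B=\{0,1,\dots,N-1\}$ and equal weights. The case $N=2$, $q=3$ is a dilate of the middle-third Cantor measure. Dai, He and Lau \cite{DHL14} proved that $\mu$ is spectral exactly when $q/N$ is an integer.

By Corollary \ref{cor:similar}, there is always a Riesz sequence with at least $ch^s$ frequencies within distance $h$ of the origin. We now ask for this bound around all of its frequencies.

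\begin{theorem}\label{thm:rigid}
\begin{enumerate}
\item[(i)] If $q/N\in\bz$, there is an orthonormal system $E(\Lambda)$ such that $\#(\Lambda\cap[\lambda-h,\lambda+h])\ge ch^s$ for all $\lambda\in\Lambda$ and $h\ge1$.
\item[(ii)] If $q/N\notin\bz$, every nonempty Bessel sequence $E(\Lambda)$ satisfies
$$
\lim_{h\to\infty}\ \inf_{\lambda\in\Lambda}\frac{\#(\Lambda\cap[\lambda-h,\lambda+h])}{h^s}=0.
$$
\end{enumerate}
\end{theorem}

Part (i) is the classical construction of \cite{JP98}; the new statement is (ii). A related rigidity for pairs of discrete Cantor sets was studied by Lai and Shi \cite{LS25} in connection with the fractal uncertainty principle. In (ii) no digit structure is assumed for $\Lambda$.

We shall extract from $\Lambda$ a positive measure with nonnegative Fourier transform, carried by the origin and the zeros of $\widehat\mu$. Such measures are the basis of Delsarte's method \cite{Del73} and of the weak tiling argument of Lev and Matolcsi \cite{LM22}.

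\subsection{Positive definite measures on the zero set}
By the product formula, the zero set of $\widehat\mu$ is
$$
Z=\bigcup_{k\ge1}Z_k,\qquad Z_k=\frac{q^k}N(\bz\setminus N\bz).
$$
Since $q>N$, the finite set $Z\cap[-q^n,q^n]$ is contained in $Z_1\cup\dots\cup Z_n$. Let $\Theta_n$ be the least constant such that $|w|\le\Theta_n\,w(\{0\})$ for every finite positive measure $w$ on $\{0\}\cup(Z\cap[-q^n,q^n])$ with $\widehat w\ge0$.

\begin{lemma}\label{lem:delsarte}
If $q/N\notin\bz$, then $\Theta_n=o(N^n)$.
\end{lemma}

\begin{proof}
We view $w$ as a function. Call a finitely supported $w:\br\to[0,\infty)$ {\it admissible} if $\sum_tw(t)\chi(t)\ge0$ for every character $\chi$ of the discrete group $\br$. By Kronecker's theorem, any character can be approximated on a finite set by continuous characters. So $\widehat w\ge0$ implies that $w$ is admissible. We need two facts about an admissible $w$.

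(a) We have $w(t)\le w(0)$ for all $t$, by Fourier inversion on the compact dual group. Also $w{\bf 1}_\Gamma$ is admissible for every subgroup $\Gamma$, because ${\bf 1}_\Gamma$ is the average of the characters that are trivial on $\Gamma$.

(b) For a character $\chi$ and an integer $J\ge1$, let
$$
\psi=\Big|\frac1J\sum_{j=0}^{J-1}\chi^j\Big|^2=\frac1{J^2}\sum_{j,j'=0}^{J-1}\chi^{j-j'}.
$$
Then $w\psi$ is admissible and has the same value at $0$ as $w$. Keeping only the terms with $j=j'$ shows that $|w|\le J|w\psi|$. Moreover, $w\psi$ vanishes at every $t$ for which $\chi(t)$ is a $J$-th root of unity other than $1$. We say that these points are {\it deleted at cost $J$}.

If all nonzero points of the support can be deleted in several steps, then $|w|$ is at most $w(0)$ times the product of the costs. The character $e^{2\pi it/q^k}$ deletes $Z_k$ at cost $N$, so $\Theta_n\le N^n$. We improve this in three cases.

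\smallskip

{\it Case 1: $q$ is irrational.} The formula $\chi(q^k(j+qj')/N)=e^{2\pi i(j+j')/N}$, for $j,j'\in\bz$, defines a character of a subgroup of $\br$, and it extends to $\br$. It deletes $Z_k\cup Z_{k+1}$ at cost $N$. Hence $\Theta_n\le N^{\lceil n/2\rceil}$.

\smallskip

{\it Case 2: $q$ is an integer not divisible by $N$.} There is a prime $\ell$ whose exponent $a$ in $q$ is smaller than its exponent $b$ in $N$. Write $N=\ell^bN'$, and consider points $t=q^kj/N$ with $k\le n$ and $N\nmid j$. For each $k$, those with $N'\nmid j$ are deleted at cost $N'$ by the character $e^{2\pi iNt/(q^kN')}$. For the remaining points $\ell^b\nmid j$, so $Nt$ is an integer not divisible by $J=\ell^{na+b}$. They are all deleted at cost $J$ by $e^{2\pi iNt/J}$. Hence $\Theta_n\le\ell^b(\ell^aN')^n\le\ell^b(N/\ell)^n$.

\smallskip

{\it Case 3: $q=a/b$ in lowest terms, with $b>1$.} Fix $L\ge1$, and choose $L'$ with $b^{L'}>Nq^L$. For $n>L+L'$ put
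$$
n'=n-L-L',\qquad\Gamma=\frac1{Nb^{n'}}\bz,\qquad Y=[-q^n,q^n]\cap\bigcup_{n-L<k\le n}Z_k.
$$
Each point of $Y$ has the form $q^kj/N$ with $n-L<k\le n$ and $0<|j|\le Nq^L$. So $\#Y\le2LNq^L$. Such a point can lie in $\Gamma$ only if $b^{k-n'}$ divides $j$, which is impossible because $k-n'>L'$. Thus $Y\cap\Gamma=\emptyset$, while $Z_1,\dots,Z_{n'}\subset\Gamma$.

Delete $Z_{n'+1},\dots,Z_{n-L}$ at total cost $N^{L'}$, and call the result $w'$. The admissible function $w'{\bf 1}_\Gamma$ is supported in $\{0\}\cup Z_1\cup\dots\cup Z_{n'}$, so its mass is at most $N^{n'}w(0)$. The rest of $w'$ is supported in $Y$, and by (a) its mass is at most $(\#Y)w(0)$. Therefore
$$
\Theta_n\le N^{n-L}+2LN^{L'+1}q^L.
$$
So $\limsup_n\Theta_n/N^n\le N^{-L}$, and $L$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

\begin{proof}
(i) Let $\Lambda$ consist of the finite sums $\sum_{k\ge1}q^kl_k/N$ with $l_k\in\{0,\dots,N-1\}$. If two digit sequences first differ at position $k$, the difference of the sums lies in $Z_k$, because $N$ divides $q$. So $E(\Lambda)$ is orthonormal. Changing the first $n$ digits of $\lambda$ produces $N^n$ points within distance $2q^n$ of $\lambda$.

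\smallskip

(ii) Let $D$ be a Bessel bound, and suppose that the conclusion fails. Then there are $\eta>0$ and infinitely many positive integers $l$, which we call {\it good}, such that
\begin{equation}\label{eq:good}
\#(\Lambda\cap[\lambda-q^l,\lambda+q^l])\ge\eta N^l\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Fix $n\ge1$. We shall prove that $\Theta_n\ge\eta N^{n-1}/(4D)$. Since $n$ is arbitrary, this contradicts Lemma \ref{lem:delsarte}.

Let $\mu_k$ be the law of $X_k$, so that $\widehat\mu(t)=\widehat{\mu_k}(t)\,\widehat\mu(t/q^k)$. Let $\Delta(t)=\max\{1-|t|,0\}$. For a finite nonempty set $F\subset\Lambda$ and $k\ge0$, define
$$
\gamma_{F,k}=\frac1{\#F}\sum_{\lambda,\lambda'\in F}|\widehat{\mu_k}(\lambda-\lambda')|^2\,\Delta\Big(\frac{\lambda-\lambda'}{q^{k+n}}\Big)\,\delta_{(\lambda-\lambda')/q^k}.
$$
This is a positive measure on $[-q^n,q^n]$. Its Fourier transform is nonnegative, because $|\widehat{\mu_k}|^2$ and $\Delta$ are positive definite functions.

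The Bessel inequality for $e_\lambda$ gives $\sum_{\lambda'\in\Lambda}|\widehat\mu(\lambda-\lambda')|^2\le D$. Hence
\begin{equation}\label{eq:energy}
\int|\widehat\mu|^2\,d\gamma_{F,k}\le D.
\end{equation}
For $0<\delta\le1$, a given pair satisfies $\delta\le|\lambda-\lambda'|/q^k\le q^n$ for at most $n+1+\log_q(1/\delta)$ values of $k$. So we also have
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\int_{|t|\ge\delta}|\widehat\mu|^2\,d\gamma_{F,k}\le D\big(n+1+\log_q(1/\delta)\big).
\end{equation}

Next we bound the mass of $\gamma_{F,k}$ from below. For finite $F'$, the Gram matrix of $E(F')$ in $L^2(\mu_k)$ has trace $\#F'$ and rank at most $N^k$. By the Cauchy--Schwarz inequality for its eigenvalues,
$$
\sum_{\lambda,\lambda'\in F'}|\widehat{\mu_k}(\lambda-\lambda')|^2\ge N^{-k}(\#F')^2.
$$
Apply this to $F'=F\cap[x,x+q^{k+n})$ and integrate with respect to $q^{-k-n}dx$. Since $\Delta\ge1/2$ on $[-1/q,1/q]$, we get
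\begin{equation}\label{eq:mass}
\begin{aligned}
|\gamma_{F,k}|&\ge\frac{N^{-k}}{\#F}\sum_{\lambda,\lambda'\in F}\Delta\Big(\frac{\lambda-\lambda'}{q^{k+n}}\Big)\\
&\ge\frac{N^{-k}}{2\,\#F}\,\#\{(\lambda,\lambda')\in F^2:|\lambda-\lambda'|\le q^{k+n-1}\}.
\end{aligned}
\end{equation}

Given $j\ge1$, choose $J>jD(n+1+\log_qj)$ distinct good integers $l_1,\dots,l_J\ge n$, and let $T=\max_iq^{l_i}$. By Lemma \ref{lem:scale}(i), $\#(\Lambda\cap[-H,H])$ grows at most polynomially in $H$. So there is $H$ with
$$
0<\#(\Lambda\cap[-H-T,H+T])\le2\,\#(\Lambda\cap[-H,H]).
$$
Take $F=\Lambda\cap[-H-T,H+T]$. For at least half of the points $\lambda\in F$, the set $\Lambda\cap[\lambda-T,\lambda+T]$ is contained in $F$. By \eqref{eq:good} and \eqref{eq:mass}, each of the $J$ values $k=l_i-n+1$ satisfies $|\gamma_{F,k}|\ge\eta N^{n-1}/4$. By \eqref{eq:sum} with $\delta=1/j$, one of these measures, which we call $\gamma_j$, satisfies both
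\begin{equation}\label{eq:gammaj}
|\gamma_j|\ge\frac{\eta N^{n-1}}4\qquad\text{and}\qquad\int_{|t|\ge1/j}|\widehat\mu|^2\,d\gamma_j\le\frac1j.
\end{equation}

Let $w$ be a weak limit of a subsequence of the probability measures $\gamma_j/|\gamma_j|$ on $[-q^n,q^n]$. Then $|w|=1$ and $\widehat w\ge0$. By \eqref{eq:gammaj}, $\int_{t\ne0}|\widehat\mu|^2dw=0$, so $w$ is carried by $\{0\}\cup(Z\cap[-q^n,q^n])$. By \eqref{eq:energy} and \eqref{eq:gammaj},
$$
\frac1{\Theta_n}\le w(\{0\})=\int|\widehat\mu|^2\,dw\le\frac{4D}{\eta N^{n-1}}.
$$
This is the required lower bound for $\Theta_n$.
\end{proof}

\end{document}
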